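\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb,cite}

\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Or}{{\cal O}}
\newcommand{\GOE}{\mathrm{GOE}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{rem}[prop]{Remark}
\newenvironment{remark}{\begin{rem}\normalfont}{\end{rem}}

\title{Merging shocks in TASEP\\ without localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\sloppy
\begin{abstract}
Ferrari and Nejjar showed that, at the point where two shocks of the totally asymmetric simple exclusion process merge, the limit law of a particle position is a product of three GOE Tracy-Widom distribution functions. We give a short proof of this theorem. The only asymptotic inputs are the GOE limit for a single constant density and Rost's law of large numbers. No tail estimate and no localization of paths is needed. An exchange of endpoints shows that the relevant maximizers are disjoint, and the Harris and van den Berg-Kesten inequalities turn disjointness into asymptotic independence.
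\end{abstract}

\section{Introduction and main result}
In the totally asymmetric simple exclusion process (TASEP), each site of $\Z$ holds at most one particle, and each particle moves one step to the right at rate $1$ whenever the target site is vacant~\cite{Li85}. We write $x_n(t)$ for the position at time $t$ of the particle with label $n$. Labels increase from right to left, so $x_{n+1}(t)<x_n(t)$.

On the macroscopic scale the density follows the Burgers equation. An upward jump of the density from $\rho$ to $\rho'$ is a shock and travels with speed $1-\rho-\rho'$. For Bernoulli initial data its fluctuations are Gaussian and of order $t^{1/2}$~\cite{FF94}. For deterministic initial data, Ferrari and Nejjar~\cite{FN13} found that particles at a shock fluctuate on the scale $t^{1/3}$, and that the limit law has one factor for each incoming characteristic. The case of two constant densities is treated in~\cite{N17,FGN17}. When two shocks merge there are three incoming characteristics, and the corresponding product formula is the main theorem of~\cite{FN19}.

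The difficulty in such results is to prove that the contributions of different characteristics are asymptotically independent. The probabilistic proofs in~\cite{FN13,N17,FN19,BF22,FN23} share a scheme. Slow decorrelation~\cite{Fer08,CFP12} is used to separate the endpoints of the optimal paths. The paths are then confined to disjoint deterministic regions, by means of tail estimates or bounds on transversal fluctuations. This localization is the bulk of~\cite{FN19}. A different route, for soft shocks, is the analysis of Fredholm determinants by Quastel and Rahman~\cite{QR18}.

The point of this paper is that one does not need to know where the paths are. It is enough that they do not meet, and this can be read off from one-point laws. If two maximizers meet, their endpoints can be exchanged without changing the total weight. We choose the endpoints so that the exchange would cost much more than the size $t^{1/3}$ of the fluctuations. The van den Berg-Kesten (BK) inequality~\cite{BK85} then bounds the joint distribution function from above by the product, and the Harris inequality~\cite{Har60} bounds it from below.

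The individual tools are known. The lower bound by positive correlation, and an upper bound obtained by moving an endpoint back along its characteristic, are used for shocks by Nejjar~\cite{N17}, which is the closest earlier argument. Basu, Busani and Ferrari~\cite{BBF22} apply the BK inequality to non-intersecting geodesics in order to bound the covariance of the Airy$_1$ process; they control intersections through localization estimates. The link between disjoint geodesics and a strict quadrangle inequality is familiar from the study of the Airy sheet and the directed landscape~\cite{BGH21,GZ22}. Our contribution is to combine these ideas so that localization drops out of the proof, which to our knowledge has not been done before. Unlike~\cite{FN19}, we work with last passage percolation (LPP), and we make no claim about partially asymmetric dynamics.

\subsubsection*{The main result}
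Fix $0<\rho_1<\rho_2<\rho_3<1$, let $T$ be a large integer, and start TASEP from
\begin{equation}\label{eqIC}
x_n(0)=\left\{
\begin{array}{ll}
-\lfloor n/\rho_1\rfloor,& n\geq 0,\\
-\lfloor n/\rho_2\rfloor,& -\lfloor T\rho_2\rfloor\leq n\leq -1,\\
T-\lfloor (n+\lfloor T\rho_2\rfloor)/\rho_3\rfloor,& n<-\lfloor T\rho_2\rfloor.
\end{array}
\right.
\end{equation}
The shocks issued from $0$ and from $T$ collide at time $\theta=T/(\rho_3-\rho_1)$.

\begin{thm}[Ferrari and Nejjar~\cite{FN19}]\label{ThmMain}
Fix $u,\tau,s\in\R$ and set
\begin{equation}\label{eqScaling}
N=\lfloor\rho_1\rho_2\theta+uT^{1/3}\rfloor,\quad t=\theta+\tau T^{1/3},\quad X=(1-\rho_1-\rho_2)\theta.
\end{equation}
Then TASEP started from \eqref{eqIC} satisfies
\begin{equation}\label{eqMain}
\lim_{T\to\infty} \Pb(x_N(t)\geq X-sT^{1/3}) = \prod_{k=1}^3F_{\GOE}\big((s-\mu_k u+\nu_k\tau)/\sigma_k\big),
\end{equation}
where $F_{\GOE}$ is the GOE Tracy-Widom distribution function~\cite{TW96} and
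\begin{equation}\label{eqConstants}
\sigma_k=\frac{1}{(\rho_3-\rho_1)^{1/3}}\,\frac{(1-\rho_k)^{2/3}}{2^{2/3}\rho_k^{1/3}},\quad \mu_k=1/\rho_k,\quad \nu_k=1-\rho_k.
\end{equation}
\end{thm}

\begin{remark}
In the arXiv version of~\cite{FN19}, the second fraction in $\sigma_k$ is printed upside down. The misprint enters where the constant density result of~\cite{FO17} is rewritten for particle positions. The value in \eqref{eqConstants} is the one that follows from~\cite{FO17}, as computed in Section~\ref{SectProof}, and it agrees with the formula for two densities in~\cite{N17}. Apart from this correction the statement is that of~\cite{FN19}.
\end{remark}

\paragraph{Outline.} Section~\ref{SectFixed} states the two asymptotic inputs and proves that LPP times from half-planes with different slopes decouple. Section~\ref{SectProof} deduces Theorem~\ref{ThmMain}. The correlation bound that we use is proved in Appendix~\ref{AppBound}.

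\section{LPP with fixed densities}\label{SectFixed}
Let $\omega_z$, $z\in\Z^2$, be independent exponential random variables of mean $1$. A \emph{path} is a finite sequence of sites with steps $(1,0)$ or $(0,1)$, and its weight is $\omega(\pi)=\sum_{z\in\pi}\omega_z$. For $z\in D\subset\Z^2$ put
\begin{equation}
L_D(z)=\max\{\omega(\pi)\,|\,\pi\textrm{ starts in }D\textrm{ and ends at }z\}.
\end{equation}
For all sets $D$ used below this is a maximum over finitely many paths, and the maximizer is almost surely unique. Clearly
\begin{equation}\label{eqUnion}
L_D\leq L_{D'}\ \textrm{ if }D\subset D',\qquad L_{D\cup D'}=\max\{L_D,L_{D'}\}.
\end{equation}
For $\rho\in(0,1)$ define
\begin{equation}
\lambda_\rho(m,n)=\frac{m}{1-\rho}+\frac{n}{\rho},\quad v_\rho=((1-\rho)^2,\rho^2),\quad \kappa_\rho=(4\rho(1-\rho))^{-1/3}.
\end{equation}
A \emph{half-plane of density $\rho$} is a set $H=\{z\in\Z^2\,|\,\ell(z)\geq0\}$, where $\ell=\lambda_\rho+c$ and $c\in\R$. Its characteristic direction is $v_\rho$. Expanding the squares around $\rho$ gives
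\begin{equation}\label{eqGap}
\lambda_\rho(v_{\rho'})=1+\frac{(\rho-\rho')^2}{\rho(1-\rho)}.
\end{equation}

The first input is the theorem of Ferrari and Occelli, which is also an input in~\cite{FN19}. It concerns one density and one endpoint at a time.

\begin{prop}[Theorem 2.1 in~\cite{FO17}]\label{PropFlat}
Fix $\rho\in(0,1)$. Let the half-plane $H=\{\ell\geq0\}$ of density $\rho$ and the site $z$ vary in such a way that $\ell(z)\to\infty$. Then, for every $s\in\R$,
\begin{equation}
\Pb\big(L_H(z)\leq \ell(z)+s\kappa_\rho\ell(z)^{1/3}\big)\to F_{\GOE}(s).
\end{equation}
\end{prop}
\begin{proof}
Only the conventions have to be matched. By translation invariance, the law of $L_H(z)$ is that of a variable $W(r)$ depending only on $r=\ell(z)$, and $W(r)$ is stochastically increasing in $r$. Let $\chi=\rho(1-\rho)$. Let $L'_p$ be the LPP time from the set $\{(\lfloor\frac{\rho-1}{\rho}n\rfloor,n)\,|\,n\in\Z\}$ to the site $(\lfloor\frac{1-\rho}{\rho}p\rfloor,\lfloor\frac{\rho}{1-\rho}p\rfloor)$, with the first weight of each path omitted. The cited theorem states that
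\begin{equation}
\lim_{p\to\infty}\Pb\big(L'_p\leq p/\chi+s p^{1/3}/\chi^{2/3}\big)=F_{\GOE}(2^{2/3}s).
\end{equation}
In each row, the starting set consists of the rightmost site with $\lambda_\rho\leq0$. At the endpoint, $\lambda_\rho=p/\chi+\Or(1)$. Hence $L'_p$ lies stochastically between $W(p/\chi-C)$ and $W(p/\chi+C)$ for a constant $C$. In turn, $W(r)$ lies stochastically between $L'_{p_-}$ and $L'_{p_+}$ for some integers $p_\pm=\chi r+\Or(1)$, and the claim follows.
\end{proof}

The second input is the law of large numbers. Integer parts of vectors are taken in each coordinate.

\begin{prop}[Rost~\cite{Ros81}]\label{PropRost}
For $a,b>0$, the maximal weight of a path from $(0,0)$ to $\lfloor R(a,b)\rfloor$, divided by $R$, converges in probability to $(\sqrt a+\sqrt b)^2$ as $R\to\infty$. In particular, the limit is $1$ for $(a,b)=v_\rho$.
\end{prop}

\subsubsection*{Decoupling}
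For the rest of this section, fix distinct densities $\rho_1,\ldots,\rho_K\in(0,1)$. Let the site $E$ and the half-planes $H_k=\{\ell_k\geq0\}$ of density $\rho_k$ depend on a parameter $t\to\infty$, with
\begin{equation}\label{eqAssumption}
\ell_k(E)/t\to1,\quad k=1,\ldots,K.
\end{equation}
We abbreviate $L_k=L_{H_k}$ and set
\begin{equation}
\xi_k(z)=\frac{L_k(z)-\ell_k(z)}{\kappa_{\rho_k}t^{1/3}}.
\end{equation}

\begin{thm}[Decoupling]\label{ThmDecoupling}
For all $s_1,\ldots,s_K\in\R$,
\begin{equation}
\lim_{t\to\infty}\Pb\big(\xi_k(E)\leq s_k\textrm{ for all }k\big)=\prod_{k=1}^K F_{\GOE}(s_k).
\end{equation}
\end{thm}

To prove this, we move the $k$th endpoint back along its own characteristic, to
\begin{equation}
E_k=E-\lfloor R\,v_{\rho_k}\rfloor.
\end{equation}
Let $S_k$ be the maximal weight of a path from $E_k$ to $E$, not counting $\omega_{E_k}$. If $R=Mt^{1/3}$ with $M>0$ fixed, Proposition~\ref{PropRost} gives, for every $k$,
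\begin{equation}\label{eqLast}
(S_k-R)/t^{1/3}\to0\quad\textrm{in probability}.
\end{equation}
By a diagonal argument, \eqref{eqLast} remains true when $M=M(t)$ tends to infinity slowly enough. We fix such a choice, with $t^{1/3}\ll R\ll t$. By \eqref{eqGap},
\begin{equation}\label{eqShift}
\ell_j(E_k)=\ell_j(E)-(1+d_{jk})R+\Or(1),\qquad d_{jk}=\frac{(\rho_j-\rho_k)^2}{\rho_j(1-\rho_j)}.
\end{equation}
In particular $\ell_j(E_k)/t\to1$. By Proposition~\ref{PropFlat}, each of the variables $\xi_j(E)$ and $\xi_j(E_k)$ therefore converges in law to $F_{\GOE}$.

\begin{lem}[Disjointness]\label{LemDisjoint}
Let $\pi_k$ be the maximizer for $L_k(E_k)$. Then $\Pb(\pi_j\cap\pi_k\neq\emptyset)\to0$ for all $j\neq k$.
\end{lem}
\begin{proof}
Suppose that $\pi_j$ and $\pi_k$ share a site, and exchange their portions after that site. This produces a path from $H_j$ to $E_k$ and a path from $H_k$ to $E_j$, with the same total weight as before. Thus
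\begin{equation}
\Delta:=L_j(E_j)+L_k(E_k)-L_j(E_k)-L_k(E_j)\leq0
\end{equation}
on the event $\{\pi_j\cap\pi_k\neq\emptyset\}$. On the other hand, \eqref{eqShift} gives
\begin{multline}
\frac{\Delta}{t^{1/3}}=(d_{jk}+d_{kj})\frac{R}{t^{1/3}}+\kappa_{\rho_j}\big(\xi_j(E_j)-\xi_j(E_k)\big)\\
+\kappa_{\rho_k}\big(\xi_k(E_k)-\xi_k(E_j)\big)+o(1).
\end{multline}
The first term tends to $+\infty$, and each of the four random variables is tight. Hence $\Pb(\Delta\leq0)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmDecoupling}]
The lower bound in Lemma~\ref{LemCorr}, applied to the variables $L_k(E)$, gives
\begin{equation}
\liminf_{t\to\infty}\Pb\big(\xi_k(E)\leq s_k\textrm{ for all }k\big)\geq\prod_{k=1}^K F_{\GOE}(s_k).
\end{equation}
For the opposite bound, concatenation of paths gives $L_k(E)\geq L_k(E_k)+S_k$. Since $d_{kk}=0$, this means that
\begin{equation}
\xi_k(E)\geq\xi_k(E_k)+\frac{S_k-R+\Or(1)}{\kappa_{\rho_k}t^{1/3}},
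\end{equation}
and the last term tends to $0$ in probability by \eqref{eqLast}. So, for any $\e>0$,
\begin{equation}
\begin{aligned}
&\Pb\big(\xi_k(E)\leq s_k\textrm{ for all }k\big)\leq\Pb\big(\xi_k(E_k)\leq s_k+\e\textrm{ for all }k\big)+o(1)\\
&\qquad\leq\prod_{k=1}^K\Pb\big(\xi_k(E_k)\leq s_k+\e\big)+\sum_{j<k}\Pb(\pi_j\cap\pi_k\neq\emptyset)+o(1),
\end{aligned}
\end{equation}
where the second step is the upper bound in Lemma~\ref{LemCorr}. By Lemma~\ref{LemDisjoint}, the right side converges to $\prod_kF_{\GOE}(s_k+\e)$. Now let $\e\to0$ and use the continuity of $F_{\GOE}$.
\end{proof}

\section{Proof of Theorem~\ref{ThmMain}}\label{SectProof}
The proof has three steps:
\begin{enumerate}
\item We express the probability in \eqref{eqMain} through an LPP time $L_D(E)$.
\item We observe that, up to a bounded shift, $D$ is a union of three half-planes.
\item We compute the three centerings and apply Theorem~\ref{ThmDecoupling}.
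\end{enumerate}

\paragraph{I. From TASEP to LPP.}
We recall the standard correspondence, see e.g.~\cite{Jo00,FO17}. Let $D=\{(m,n)\in\Z^2\,|\,m-n\geq x_n(0)\}$. This set is closed under steps $(1,0)$ and $(0,1)$. For $(m,n)\in D$, let $G(m,n)$ be the time at which particle $n$ leaves site $m-n$, and put $G=0$ outside $D$. This jump becomes possible once particle $n$ has reached $m-n$ and particle $n-1$ is beyond $m-n+1$. Realizing the subsequent waiting time as $\omega_{(m,n)}$, we get on $D$
\begin{equation}
G(m,n)=\max\{G(m-1,n),G(m,n-1)\}+\omega_{(m,n)},
\end{equation}
and so $G=L_D$ on $D$. Put $y=\lceil X-sT^{1/3}\rceil$ and $E=(y-1+N,N)$. For large $T$ we have $E\in D$, and
\begin{equation}\label{eqLink}
\Pb(x_N(t)\geq X-sT^{1/3})=\Pb(L_D(E)\leq t).
\end{equation}

\paragraph{II. Three half-planes.}
Define
\begin{equation}
f_k(n)=b_k-n/\rho_k,\qquad b_1=b_2=0,\quad b_3=(\rho_3-\rho_2)T/\rho_3.
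\end{equation}
The slopes $-1/\rho_k$ increase with $k$. Moreover $f_1=f_2$ at $n=0$, and $f_2=f_3$ at $n=-\rho_2T$. Hence $\min_kf_k$ equals $f_1$ for $n\geq0$, $f_2$ for $-\rho_2T\leq n\leq0$, and $f_3$ for $n\leq-\rho_2T$. Comparing with \eqref{eqIC}, we find
\begin{equation}\label{eqConcave}
|x_n(0)-\min_kf_k(n)|\leq C:=1+1/\rho_3\quad\textrm{for all }n\in\Z.
\end{equation}
The sets
\begin{equation}
H_k^\pm=\{\ell_k^\pm\geq0\},\qquad \ell_k^\pm(m,n)=\frac{m-n-f_k(n)\pm C}{1-\rho_k},
\end{equation}
are half-planes of density $\rho_k$, and \eqref{eqConcave} implies $\bigcup_kH_k^-\subset D\subset\bigcup_kH_k^+$. By \eqref{eqUnion},
\begin{equation}\label{eqSandwich}
\Pb\big(L_{H_k^+}(E)\leq t\textrm{ for all }k\big)\leq\Pb(L_D(E)\leq t)\leq\Pb\big(L_{H_k^-}(E)\leq t\textrm{ for all }k\big).
\end{equation}

\paragraph{III. The limit.}
Since $b_3=(\rho_3-\rho_1)(\rho_3-\rho_2)\theta/\rho_3$, we have for $k=1,2,3$
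\begin{equation}
X+\rho_1\rho_2\theta/\rho_k-b_k=(1-\rho_k)\theta.
\end{equation}
Together with \eqref{eqScaling} this gives
\begin{equation}
t-\ell_k^\pm(E)=\frac{s-\mu_ku+\nu_k\tau}{1-\rho_k}\,T^{1/3}+\Or(1).
\end{equation}
Thus \eqref{eqAssumption} holds for either sign. Since $T/t\to\rho_3-\rho_1$ and $\sigma_k=(1-\rho_k)\kappa_{\rho_k}(\rho_3-\rho_1)^{-1/3}$, we obtain
\begin{equation}
\lim_{T\to\infty}\frac{t-\ell_k^\pm(E)}{\kappa_{\rho_k}t^{1/3}}=\frac{s-\mu_ku+\nu_k\tau}{\sigma_k}.
\end{equation}
By Theorem~\ref{ThmDecoupling} and the continuity of $F_{\GOE}$, both bounds in \eqref{eqSandwich} converge to the product in \eqref{eqMain}. In view of \eqref{eqLink}, Theorem~\ref{ThmMain} is proved.\qed

\begin{remark}
The same three steps cover the simultaneous collision of any number of shocks. Let $\rho_1,\ldots,\rho_K$ be distinct, and let $b_k$, $N$, $y$ and the initial condition depend on $t$. Suppose that $x_n(0)=\min_k(b_k-n/\rho_k)+o(t^{1/3})$ uniformly in $n$, and that $y+N/\rho_k-b_k=(1-\rho_k)t-s_kt^{1/3}+o(t^{1/3})$ for each $k$. Taking $C=o(t^{1/3})$ in \eqref{eqConcave}, we get
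\begin{equation}
\lim_{t\to\infty}\Pb(x_N(t)\geq y)=\prod_{k=1}^KF_{\GOE}\Big(\frac{s_k}{(1-\rho_k)\kappa_{\rho_k}}\Big).
\end{equation}
\end{remark}

\appendix

\section{A correlation bound}\label{AppBound}
The Harris inequality~\cite{Har60,EPW67} says that two events which are both decreasing in finitely many independent real random variables are positively correlated. The lemma below combines it with the BK inequality. As our weights are continuous, we include the usual one-site-at-a-time proof of the latter, cf.~\cite{BK85,Gri99}.

\begin{lem}\label{LemCorr}
Let $\Pi_1,\ldots,\Pi_K$ be finite nonempty sets of paths, and let $\pi_k$ maximize $\omega$ over $\Pi_k$. For $a_1,\ldots,a_K\in\R$, put $A_k=\{\omega(\pi_k)\leq a_k\}$. Then
\begin{equation}
0\leq\Pb\Big(\bigcap_{k=1}^KA_k\Big)-\prod_{k=1}^K\Pb(A_k)\leq\sum_{j<k}\Pb(\pi_j\cap\pi_k\neq\emptyset).
\end{equation}
\end{lem}
\begin{proof}
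Let $A=A_1\cap\cdots\cap A_{K-1}$ and $B=A_K$. By induction on $K$, it suffices to show that
\begin{equation}
\Pb(A\cap B)-\Pb(A)\Pb(B)=\Pb(A^c\cap B^c)-\Pb(A^c)\Pb(B^c)
\end{equation}
lies between $0$ and $\sum_{j<K}\Pb(\pi_j\cap\pi_K\neq\emptyset)$. It is nonnegative by the Harris inequality. Let $\Gamma$ be the event that, for some $j<K$, there are \emph{disjoint} paths $\pi\in\Pi_j$ and $\pi'\in\Pi_K$ with $\omega(\pi)>a_j$ and $\omega(\pi')>a_K$. On $A^c\cap B^c$, either $\Gamma$ occurs or $\pi_K$ meets some $\pi_j$ with $j<K$. So it remains to prove the BK inequality $\Pb(\Gamma)\leq\Pb(A^c)\Pb(B^c)$.

Let $V$ be the finite set of sites on our paths, and let $\omega'$ be an independent copy of $\omega$. For $U\subset V$ define $\Gamma_U$ like $\Gamma$, except that the weight of $\pi'$ is computed with $\omega'$ on $U$ and with $\omega$ elsewhere. Then $\Gamma_\emptyset=\Gamma$, and $\Pb(\Gamma_V)\leq\Pb(A^c)\Pb(B^c)$ by independence. Take $z\in V\setminus U$ and condition on all weights other than $\omega_z$ and $\omega'_z$. Split the disjoint pairs $(\pi,\pi')$ into those with $z\notin\pi'$ and those with $z\in\pi'$, noting that $z\notin\pi$ for the latter. This gives
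\begin{equation}
\Gamma_U=\{\omega_z\in I\}\cup\{\omega_z\in J\},\qquad\Gamma_{U\cup\{z\}}=\{\omega_z\in I\}\cup\{\omega'_z\in J\},
\end{equation}
where each of $I$ and $J$ is a half-line $(a,\infty)$ with $a\in[-\infty,\infty]$. These half-lines are nested. So the first event has conditional probability $\max\{\Pb(\omega_z\in I),\Pb(\omega_z\in J)\}$, and the second has at least this probability. Adding the sites of $V$ one at a time yields $\Pb(\Gamma)\leq\Pb(\Gamma_V)$.
\end{proof}

\end{document}
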